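\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\tb}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\jb}{\mathbf j}
\newcommand{\kb}{\mathbf k}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\taub}{\boldsymbol\tau}
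\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Removing the disorder parameter]{Hidden Grassmann structure in the XXZ model:\\ removing the disorder parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the determinant formula of Jimbo, Miwa and Smirnov to the physical value $\al=0$ of the disorder parameter, where the fermionic basis degenerates. For $q$ not a root of unity, we find all combinations of this basis which are regular at $\al=0$. The expected value of every local operator of spin zero is then a linear combination of Pfaffians in three quantities $\om$, $\om'$, $\varphi$, at most linear in $\varphi$. The formula needs no Matsubara direction. It holds in every clustering state which is invariant under translations and under the local integrals of motion, in particular at all temperatures and magnetic fields.
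\end{abstract}

\maketitle

\section{Introduction}

This article takes up the work \cite{JMS} of Jimbo, Miwa and Smirnov on the infinite chain
$$
H=\tfrac12\sum_{k}\bigl(\sigma^1_k\sigma^1_{k+1}+\sigma^2_k\sigma^2_{k+1}+\Delta\sigma^3_k\sigma^3_{k+1}\bigr),\qquad \Delta=\tfrac12(q+q^{-1}).
$$
Throughout, $q\in\C^\times$ is not a root of unity. We write $\cW$ for the algebra of local operators of spin zero, and $S(0)=\frac12\sum_{k\le0}\sigma^3_k$.

In \cite{JMS} a functional $Z^\kappa$ on the operators $q^{2\al S(0)}\cO$, $\cO\in\cW$, is attached to a finite Matsubara chain and to a pair of eigenvectors with non-zero scalar product. The main theorem of that paper evaluates it on the fermionic basis of \cite{HGSII}:
\begin{multline}\label{detform}
Z^\kappa\bigl\{\tb^*(\z^0_1)\cdots\tb^*(\z^0_k)\,\bb^*(\z^+_1)\cdots\bb^*(\z^+_l)\,\cb^*(\z^-_l)\cdots\cb^*(\z^-_1)(q^{2\al S(0)})\bigr\}\\
=\prod_{i=1}^k2\rho(\z^0_i)\cdot\det\bigl(\om(\z^+_i,\z^-_j)\bigr)_{i,j=1}^l .
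\end{multline}
Two things separate \eqref{detform} from the correlation functions of the chain. First, $\al$ has to be generic. At $\al=0$ one has $\tb^*(\z)(1)=2$, the basis collapses, and the expansion coefficients of a local operator acquire poles. Second, the state has to come from a finite Matsubara chain, so that even a thermal state requires a further limit. For a rigorous study of that limit at high temperature, see \cite{GGKS}.

Let us recall what is known at $\al=0$. In zero magnetic field an exponential formula is available, and the answer involves $\om$ and its first $\al$-derivative $\om'$; see \cite{HGSII,GKW}. In a field, Boos, G\"ohmann, Kl\"umper and Suzuki \cite{BGKS} conjectured a formula containing one more function $\varphi$. G\"ohmann, Kleinem\"uhl and Wei{\ss}e \cite{GKW} argue that the zero-field formula survives for operators invariant under spin reversal. They also speculate that all ensembles to which the chain can relax are limits of $Z^\kappa$. Formulae for excited states of a finite chain were conjectured by Pozsgay \cite{P}.

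The closest recent work is that of Fukai \cite{F}. He introduces antisymmetrised products of generalised currents and proves that their mean values in non-degenerate eigenstates are determinants. He reduces several short Temperley--Lieb operators to such products, modulo commutators with the integrals of motion. He leaves open the relation to the fermionic basis, and the treatment of the other local operators, such as $\sigma^3_1\sigma^3_n$.

We remove both restrictions in \eqref{detform}, for all operators in $\cW$. Take indeterminates $\om_{rs}=\om_{sr}$, $\om'_{rs}=-\om'_{sr}$ and $\varphi_r$ ($r,s\ge0$), and put $\om_{r*}=\varphi_r$. Let $I\subset\mathbb Z_{\ge0}$ and $J\subset\mathbb Z_{\ge0}\cup\{*\}$ be finite sets with $|I|-|J|=2j\ge0$. Define $\Pf_{I,J}$ as the coefficient of $\bigwedge_{r\in I}dt_r$ in
\begin{equation}\label{form}
\bigwedge_{s\in J}\Bigl(\sum_r\om_{rs}\,dt_r\Bigr)\wedge\frac1{j!}\Bigl(\sum_{r<s}\om'_{rs}\,dt_r\wedge dt_s\Bigr)^{j}.
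\end{equation}
Equivalently,
$$
\Pf_{I,J}=\pm\Pf\begin{pmatrix}\om'_{I,I}&\om_{I,J}\\-(\om_{I,J})^t&0\end{pmatrix}.
$$
Let $\cP$ be the linear span of these polynomials. Its elements have degree at most one in $\varphi$.

Denote by $\taub$ the shift by one site and by $I_1,I_2,\dots$ the local integrals of motion. Set
$$
\partial\cW=(\taub-1)\cW+\sum_{r\ge1}[I_r,\cW].
$$
We call a linear functional $Z$ on $\cW$ with $Z\{1\}=1$ \emph{stationary} if it vanishes on $\partial\cW$. We call it \emph{clustering} if
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^NZ\{X\,\taub^n(X')\}=Z\{X\}Z\{X'\}\qquad(X,X'\in\cW).
$$
We shall determine which combinations of the fermionic basis are regular at $\al=0$. From this we obtain an isomorphism
\begin{equation}\label{mainiso}
\cW/\partial\cW\ \xrightarrow{\ \sim\ }\ \cP,\qquad \cO\mapsto P_\cO ,
\end{equation}
and, for every stationary clustering $Z$, the formula
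\begin{equation}\label{mainformula}
Z\{\cO\}=P_\cO(\om,\om',\varphi).
\end{equation}
Here $\om_{rs}$, $\om'_{rs}$, $\varphi_r$ are the values of $Z$ on certain fixed local operators. For example, $\varphi_0=Z\{\sigma^3_1\}$. Formula \eqref{mainformula} also holds for the functionals $Z^\kappa$ at $\al=0$ with non-degenerate eigenvectors. It is sharp: the arguments are algebraically independent, and every element of $\cP$ occurs.

Some questions are not settled here. We do not treat roots of unity (including the XXX chain) or the other singular values of $\al$. We give no closed expression for the coefficients of $P_\cO$, so we do not verify the specific operator by which $\varphi$ enters the conjecture of \cite{BGKS}. Nor do we prove the conjecture of \cite{F}, which asks for a reduction inside the Temperley--Lieb algebra.

\medskip
The plan is the following.

Section 2 collects the results which we borrow. In Section 3 we write $\rho$ and $\om$ in terms of Bethe roots. In Section 4 we describe two ways in which they behave as $\al\to0$, and show that the limiting data satisfy no further constraint.

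In Section 5 these two limits are used to single out the regular combinations of the basis, which gives \eqref{mainiso}. In Section 6 we construct products of currents whose expected values factorise. Section 7 contains the main theorem.

Two technical lemmas are proved in Appendices A and B.

\section{The fermionic basis and the functional $Z^\kappa$}

We use the variables
$$
p=q^2,\qquad x=\z^2,\qquad x'=\xi^2,\qquad y=q^\al,\qquad \e=\tfrac12(y-y^{-1}).
$$
The word ``regular'' refers to the point $y=1$, $\e=0$. Let $\cR\subset\C(y)$ be the ring of regular functions. We identify $q^{2\al S(0)}\cO$ with $\cO$. Quasi-local operators of spin zero then form the space $\C(y)\otimes\cW$, and the regular ones form $\cR\otimes\cW$.

Write
$$
\tfrac12\tb^*(\z)=\theta(x)=1+e(x),\qquad e(x)=\sum_{r\ge0}e_r(x-1)^r .
$$
The following facts are in \cite{HGSII} and \cite[Section 3]{JMS}. The $e_r$ commute, and $1+e_0=\taub$. The operators $e_r$ and $\taub^{-1}$ preserve $\cR\otimes\cW$. At $\e=0$ the series $\theta(x)$ is an automorphism of the algebra $\cW[[x-1]]$, namely $\taub\exp\bigl(\sum_r(x-1)^r\operatorname{ad}I_r\bigr)$. Consequently $\partial\cW=\sum_re_r\cW$.

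Let $b_r$ and $c_r$ be the coefficients of $(x-1)^r$ in $\z^{-\al}\bb^*(\z)$ and $\z^\al\cb^*(\z)$. They commute with the $e_r$ \cite{HGSII} and anticommute with each other \cite{JMS2}. Let $\Lambda$ be the Grassmann algebra on these symbols. Let $\Lambda^l$ be the span of monomials in which the number of $b$'s exceeds the number of $c$'s by $l$. Put $\cS=\C[e_0,e_1,\dots][(1+e_0)^{-1}]$.

The completeness theorem of \cite{BJMS} says that the action on $q^{2\al S(0)}$ gives an isomorphism
\begin{equation}\label{complete}
\C(y)\otimes\cS\otimes\Lambda^0\simeq\C(y)\otimes\cW .
\end{equation}
We identify the two sides. The proof in \cite{BJMS} assumes the anticommutativity later established in \cite{JMS2}. It is written for $q$ not a root of unity, except for one lemma, proved there for generic $q$: monomials in the modes of $\tb^*$, applied to $q^{2\al S(0)}$, are linearly independent. We supply this lemma for our $q$ at the end of Section 4. The isomorphism \eqref{complete} is not used before then.

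Let $\beta_r=\partial/\partial b_r$ and $\gamma_r=\partial/\partial c_r$. For a vector $u$ and a matrix $A$ put
$$
\beta(u)=\sum_ru_r\beta_r,\qquad\gamma(u)=\sum_ru_r\gamma_r,\qquad\widehat A=\sum_{r,s}A_{rs}\gamma_s\beta_r .
$$
Write $(U)_0$ for the term of $U$ free of $b$'s and $c$'s. Expand
\begin{gather*}
\rho(\z)=1+\sum_re_r(x-1)^r,\\
(\xi/\z)^\al\om(\z,\xi)=\Omega(x,x')=\sum_{r,s}\Omega_{rs}(x-1)^r(x'-1)^s .
\end{gather*}
Here the $e_r$ are numbers, namely the values to be substituted for the symbols of the same name. Formula \eqref{detform} now reads
\begin{equation}\label{wick}
Z^\kappa\{U\}=\langle U\rangle:=\bigl(e^{\widehat\Omega}\,U\bigr)_0 .
\end{equation}
It holds for any pair of eigenvectors with non-zero scalar product; see the end of Section 2 and Theorem 8.1 in \cite{JMS}.

\section{Computation of $\rho$ and $\om$ for Bethe vectors}

In this section and the next, the Matsubara chain has an even number $\mathbf n$ of sites of spin $1/2$. Thus
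$$
d(x)=\prod_{\mathbf m}(x/\tau_{\mathbf m}^2-1),\qquad a(x)=d(px).
$$
Let $|\la\rangle$ and $\langle\mu|$ be Bethe vectors with twists $\kappa$ and $\kappa+\al$. They are built on the state with all spins down and have $M$ roots each. With $S=M-\mathbf n/2$, the corresponding eigenvalues of the operator $Q^+$ of \cite{JMS} are proportional to
$$
Q=\z^{\kappa-S}\prod_j(x-\la_j),\qquad\tilde Q=\z^{\kappa+\al-S}\prod_j(x-\mu_j).
$$
The transfer matrix eigenvalue $T$ satisfies $TQ=d\,Q(q\z)+a\,Q(q^{-1}\z)$. The same equation relates $\tilde T$ and $\tilde Q$, and $\rho=\tilde T/T$.

We call these data \emph{admissible} if the following conditions hold:
\begin{itemize}
\item the numbers $p^i\la_j$, $p^i\mu_j$, $p^i$ ($i=0,\pm1$) are distinct and non-zero;
\item $\prod\mu_j\ne-\prod\la_j$ and $T(1)\ne0$;
\item $a$ and $d$ do not vanish at the Bethe roots.
\end{itemize}

Following Di Francesco and Smirnov \cite{DS}, we regard the Bethe equations as linear equations for $d$. They prescribe the ratio $d(x)/d(px)$ at $x=\la_j,\mu_j$. For large $\mathbf n$, interpolation therefore realises any generic $\la,\mu$ and any $y,\kappa$. We can require in addition that $\tau_{\mathbf 1}=\dots=\tau_{\mathbf L}=1$ for a given $L$, and that the other zeros of $d$ be simple. The $\tau_{\mathbf m}$ can then be taken locally holomorphic in $y,\la,\mu$. The admissible data with given $M$ and large $\mathbf n$ form an irreducible family. So identities proved for inhomogeneities in general position extend to all its members by continuity.

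Put
\begin{gather*}
\chi(x)=\frac{x+1}{2(x-1)},\qquad K_y(x)=y\chi(px)-y^{-1}\chi(x/p),\qquad n(x)=\frac{d\,Q(q\z)}{T\,Q},\\
\nabla_yh(x)=y\,n(x)h(px)+y^{-1}(1-n(x))h(x/p)-\rho(x)h(x).
\end{gather*}
Note that $K_y(1/x)=K_{1/y}(x)$. In $\nabla_{1/y}$ only the explicit factors $y^{\pm1}$ are inverted, while $n$ and $\rho$ stay the same. A prime on $n$, $\rho$ or $\nabla$ refers to the variable $x'$.

Define $w_j=x\partial_x(\rho/n)|_{x=\la_j}$, and consider the matrices
$$
w-K_y=\bigl(w_j\delta_{jk}-K_y(\la_j/\la_k)\bigr)_{j,k},\qquad G=(w-K_y)^{-1}.
$$
Finally, define $\Theta$ and $v_j$ by
$$
\Theta(x)=\mathrm{const}\cdot\prod_j\frac{x-\mu_j}{x-\la_j}=1+\sum_jv_j\chi(x/\la_j).
$$

Part (iii) of the next lemma is a finite version of the linear equation of Boos and G\"ohmann \cite{BG}. We derive it because we need its exact form.

\begin{lem}\label{bethe}
For admissible data the following hold.

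{\rm(i)} $\nabla_y\Theta=0$ and $(w-K_y)v=2\e\,(1,\dots,1)^t$.

{\rm(ii)} $\langle\mu|\la\rangle$ equals $\det(w-K_y)$ times a non-vanishing holomorphic factor.

{\rm(iii)} If $\langle\mu|\la\rangle\neq0$, then
\begin{equation}\label{Omega}
\Omega=\Omega_0-4\sum_{j,k}\nabla_y\chi(x/\la_j)\;G_{jk}\;\nabla'_{1/y}\chi(x'/\la_k),
\end{equation}
where
\begin{align*}
\Omega_0={}&\bigl(4n(1-n')-1\bigr)y\chi(px/x')-\bigl(4n'(1-n)-1\bigr)y^{-1}\chi(x/px')\\
&+2\bigl((1-2n)\rho'-(1-2n')\rho\bigr)\chi(x/x').
\end{align*}
\end{lem}

\begin{proof}
Let $\mathcal D P=d\,P(q\z)+a\,P(q^{-1}\z)-\tilde TP$. Then
$$
\mathcal D(\z^\al Qh)=\z^\al QT\,\nabla_yh .
$$
Suppose that $h-\sum_kh_k\chi(x/\la_k)$ is holomorphic at the points $p^i\la_j$ ($i=0,\pm1$). Since $1/n$ vanishes at $\la_j$, we have
\begin{equation}\label{residue}
(n^{-1}\nabla_yh)(\la_j)=y\,h(p\la_j)-y^{-1}h(\la_j/p)-w_jh_j .
\end{equation}
Part (i) follows from $\mathcal D\tilde Q=0$ and \eqref{residue}.

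By Slavnov's formula \cite{Sl}, $\langle\mu|\la\rangle$ is an elementary non-vanishing factor times $\det\bigl(\partial\tilde T(\la_j)/\partial\mu_k\bigr)$. Here
$$
\tilde Q\,\partial\tilde T/\partial\mu_k=\mathcal D(\partial\tilde Q/\partial\mu_k).
$$
Consider the space $\z^{\kappa+\al-S}\C[x]_{\deg\le M}$ modulo $\tilde Q$. Both $\{\partial\tilde Q/\partial\mu_k\}$ and $\{\z^\al Q\chi(x/\la_k)\}$ are bases of it. Passing to the second basis and using \eqref{residue} gives (ii).

For (iii) take the $\tau_{\mathbf m}$ in general position, and put
$$
k(x)=y\chi(px/x')+y^{-1}\chi(x/px')-2\rho'\chi(x/x').
$$
The conditions ``singular part'' and ``normalisation'' in \cite[Section 6]{JMS} determine $\Omega$ uniquely. In our notation they are as follows.

(a) $T\Omega$ is rational in $x$ and is $O(x^{\mathbf n})$ at infinity. Its finite poles, and its singular parts there, are those of
$$
\Bigl(\frac{4a(x')d(x)}{T(x')}-T\Bigr)y\chi(px/x')-\Bigl(\frac{4a(x)d(x')}{T(x')}-T\Bigr)y^{-1}\chi(x/px').
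$$

(b) Let $\Gamma$ be a contour around $0$, or around a pair $\tau_{\mathbf m}^2,\tau_{\mathbf m}^2/p$. Let $\tilde Q^-$ be the second solution of $\mathcal D\tilde Q^-=0$. Then
$$
\oint_\Gamma\z^\al QT\,\bigl(\Omega+(1-2n)k\bigr)\,\tilde Q^-\,\frac{dx}{x\,a\,d}=0 .
$$

The right hand side of \eqref{Omega} equals $-(1-2n)k+\nabla_yh$, where
$$
h=2(1-2n')\chi(x/x')+\sum_jh_j\chi(x/\la_j),\qquad h_j=-4\sum_kG_{jk}\nabla'_{1/y}\chi(x'/\la_k).
$$
For this function the integral in (b) is $\oint\mathcal D(P)\,\tilde Q^-dx/(xad)$ with $P=\z^\al Qh$. Rescale $x$ by $p^{\mp1}$ in the first two terms of $\mathcal D(P)$ and use $a(x)=d(px)$. The integral becomes $\oint P\,\mathcal D(\tilde Q^-)\,dx/(xad)=0$.

It remains to check (a). The growth condition is clear. After multiplication by $T$, the poles at $p^{\pm1}\la_j$ are cancelled by $Q(q^{\mp1}\z)$. The pole at $\la_j$ cancels by \eqref{residue}, because
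$$
2k(\la_j)+2(1-2n')K_y(\la_j/x')=-4\nabla'_{1/y}\chi(x'/\la_j).
$$
The expression for $\Omega_0$ shows that there is no pole at $x=x'$. At $x=x'/p$ we have $n(1-n')=a(x')d(x)/(T(x)T(x'))$, which gives the required singular part. The point $x=px'$ is treated in the same way.
\end{proof}

From now on $\tau_{\mathbf 1}=\dots=\tau_{\mathbf L}=1$, with $L$ as large as the operator under study requires. Then $n=O((x-1)^L)$. In any fixed number of Taylor coefficients we may therefore put
\begin{equation}\label{nzero}
n=0,\qquad\nabla_yh=y^{-1}h(x/p)-\rho h,\qquad\rho=y^{-1}\Theta(x/p)/\Theta(x).
\end{equation}
Moreover, the first $L$ Lax operators reduce to permutations at $\z=1$. As in \cite{KMT}, for $X$ of spin zero supported in $[1,m]$ with $m\le L$, this gives
\begin{equation}\label{inverse}
Z^\kappa\{X\}=\langle\mu|X|\la\rangle/\langle\mu|\la\rangle .
\end{equation}
On the right, $X$ acts on the first $m$ Matsubara sites.

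\begin{lem}\label{separation}
Let $0\ne X\in\cW$ be supported in $[1,m]$, $m\le L$. There is an $M\ge0$ such that $\langle\mu|X|\la\rangle\ne0$ for generic $\la,\mu$ with $M$ roots each.
\end{lem}

\begin{proof}
Let $M$ be the least number such that $X$ is non-zero on the sector of $(\C^2)^{\otimes m}$ with $M$ up spins. Only those components of $|\la\rangle$ and $\langle\mu|$ which have all $M$ up spins in the first $m$ sites contribute. Up to non-zero vacuum eigenvalues of the remaining sites, these are the off-shell Bethe vectors of the homogeneous chain of length $m$. That chain is an irreducible module \cite{CP}. Hence its off-shell Bethe vectors span the sector, and so do the covectors.
\end{proof}

\section{Two ways of taking the limit $\al\to0$}

Fix $\la_1,\dots,\la_M$ and $w_1,\dots,w_M$ with $\det(w-K_1)\ne0$. For rational functions $\phi(\la;y)$ and $\psi(\la;y)$ set
$$
[\phi,\psi]_y=\sum_{j,k}\phi(\la_j;y)\,G_{jk}\,\psi(\la_k;1/y).
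$$
Since $G(y)^t=G(1/y)$, we have $[\phi,\psi]_y=[\psi,\phi]_{1/y}$.

Put $K^\nu(\la;y)=K_y(\nu/\la)$. Suppose that roots $\nu_1,\dots,\nu_m$ are added, with diagonal entries $w'_1,\dots,w'_m$. By block inversion, the bracket increases by
\begin{equation}\label{border}
\sum_{i,k}\tilde\phi(\nu_i;y)\,\bigl((w'-\tilde K_y)^{-1}\bigr)_{ik}\,\tilde\psi(\nu_k;1/y),
\end{equation}
where
$$
\tilde\phi(\nu;y)=\phi(\nu;y)+[\phi,K^\nu]_y,\qquad(\tilde K_y)_{ik}=K_y(\nu_i/\nu_k)+[K^{\nu_i},K^{\nu_k}]_y .
$$

\begin{lem}\label{density}
Let $\phi_1,\dots,\phi_N$ be regular at $y=1$ and linearly independent there. Write
$$
\bigl([\phi_i,\phi_k]_y\bigr)_{i,k}=\mathsf S+\e\mathsf A+O(\e^2).
$$
As $M,\la,w$ vary, the pairs $(\mathsf S,\mathsf A)$ are Zariski dense among all pairs of a symmetric and an antisymmetric matrix.
\end{lem}

The proof is given in Appendix A.

By a \emph{family} we mean Matsubara data and Bethe vectors which are holomorphic in $\e$ near $0$, are admissible for $\e\ne0$, and have $T(1)\ne0$ at $\e=0$. In the next statement only the modes $r,s<N$ are retained, where $N$ is arbitrary and $L$ is large.

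\begin{prop}\label{families}
There are families of the following two kinds.

{\rm(I)} The scalar product $\langle\mu|\la\rangle$ is non-zero at $\e=0$, and
\begin{equation}\label{kindI}
e=\e\varphi,\qquad\Omega=\om+\tfrac\e2\,\om' .
\end{equation}

{\rm(II)} The scalar product has a simple zero at $\e=0$, where $1+e_0\neq0$, and
\begin{equation}\label{kindII}
\Omega=\frac t\e\,e\otimes e+\tfrac12(e\otimes u-u\otimes e)+\om+\tfrac\e2\,\om' .
\end{equation}

Here $\varphi,t,e,u,\om,\om'$ are holomorphic in $\e$, $\om$ is symmetric and $\om'$ is antisymmetric. The values at $\e=0$ of $(\om,\om',\varphi)$ in {\rm(I)} are Zariski dense. So are those of $(t,e,u,\om,\om')$ in {\rm(II)}. For any positive number of roots, generic $\la,\mu$ occur at $\e=0$ in a family of kind {\rm(II)}.
\end{prop}

\begin{proof}
Choose a generic $\la_0$. Apply Lemma \ref{density} to the following functions of $\la$: the constant $1$, the function $K^{\la_0}$, and the first $N$ Taylor coefficients of $\chi(x/\la)$ at $x=1$ and at $x=1/p$. Their poles show that they are linearly independent. Put
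\begin{align*}
R_y(x,x')&=[\chi(x/\cdot),\chi(x'/\cdot)]_y,& g_y(x)&=[\chi(x/\cdot),1]_y,\\
h_y(x)&=\chi(x/\la_0)+[\chi(x/\cdot),K^{\la_0}]_y,& m_y&=1+[1,K^{\la_0}]_y .
\end{align*}
We omit the subscript for $y=1$. A dot denotes $\partial_\e$ at $\e=0$, with $\la,w$ fixed. By Lemma \ref{density}, the following can be treated as independent variables:
\begin{itemize}
\item the numbers $m$ and $\dot m$;
\item the jets of $g$, $h$, $\dot h$ at $1$ and $1/p$;
\item the jets of the symmetric function $R$ and of the antisymmetric function $\dot R$.
\end{itemize}
By \eqref{nzero}, whatever $\rho$ is, $\nabla_1$ maps the jets at $1$ and $1/p$ onto the jets at $1$.

For fixed $\rho,\la,w$, the function $\Omega_0-4\nabla_y\nabla'_{1/y}R_y$ is invariant under $x\leftrightarrow x'$, $y\to1/y$. Hence it has the form $\om+\frac\e2\om'$, even when $\rho$ and $w$ depend on $\e$. At $\e=0$,
\begin{equation}\label{triangular}
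\om=-4\nabla_1\nabla_1'R+\cdots,\qquad\om'=-8\nabla_1\nabla_1'\dot R+\cdots .
\end{equation}
The omitted terms contain neither $R$ nor $\dot R$ in the first formula, and do not contain $\dot R$ in the second.

(I) At $\al=0$ and $\mu=\la$, the number $w_j$ is the value at $\la_j$ of
$$
x\partial_x\log\frac{d\,Q(q\z)}{a\,Q(q^{-1}\z)},
$$
and $w-K_1$ is the Gaudin matrix. Generic $\la,w$ are realised by Hermite interpolation for $d$. The norm is then non-zero \cite{K}, and the implicit function theorem gives $\mu(\e)$ with $\mu(0)=\la$.

By Lemma \ref{bethe}, $\Theta=1+2\e g_y$. So $e=\e\varphi$, and $\varphi=-1+2\nabla_1g$ at $\e=0$. Together with \eqref{Omega} and \eqref{triangular}, this proves \eqref{kindI} and the density.

(II) Add the root $\la_0$, with
$$
w_0=K_y(1)+[K^{\la_0},K^{\la_0}]_y+\e/\eta,
$$
where $\eta$ is a new parameter. The enlarged determinant is $\e/\eta$ times the old one. Define $v$, and hence $\mu$, by Lemma \ref{bethe}(i). By \eqref{border},
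\begin{equation}\label{Theta}
\Theta=1+2\e g_y+2\eta\,m_{1/y}h_y .
\end{equation}
In particular $v$ is holomorphic in $\e$.

At $\e=0$ all $v_j$ are generically non-zero, as one sees for large $w_1,\dots,w_M$. They determine $w_j=(K_1v)_j/v_j$ and $\eta=v_0/2m$. Thus the map $(w_1,\dots,w_M,\eta)\mapsto v$ is generically injective, and therefore dominant. It follows that generic parameters give generic $\la,\mu$. We realise these by interpolation. The scalar product has a simple zero by Lemma \ref{bethe}(ii).

Formulae \eqref{Omega} and \eqref{border} give
$$
\Omega=\Omega_0-4\nabla_y\nabla'_{1/y}R_y-\frac{4\eta}\e\,\ell_+\otimes\ell_-,\qquad\ell_\pm=\nabla_{y^{\pm1}}h_{y^{\pm1}} .
$$
We have $\nabla_y1=-e+O(\e)$. So $\nabla_y\Theta=0$ and \eqref{Theta} imply
$$
\ell_\pm=\frac{e}{2\eta m}+\e u_\pm
$$
with holomorphic $u_\pm$. The values $u_\pm(0)$ do not involve $R$ or $\dot R$. Substituting, we obtain \eqref{kindII} with $t=-1/(\eta m^2)$ and $u=2(u_+-u_-)/m$, and \eqref{triangular} remains valid. At $\e=0$,
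$$
1+e(x)=\frac{1+2\eta m\,h(x/p)}{1+2\eta m\,h(x)},\qquad u=\frac4m\bigl(\nabla_1\dot h-h(x/p)\bigr).
$$
Hence $t,e,u,\om,\om'$ can be adjusted in turn by $\eta,h,\dot h,R,\dot R$. This proves the density.
\end{proof}

We can now supply the lemma needed for \eqref{complete}. Suppose that a non-zero $f\in\C(y)\otimes\cS$ annihilates $q^{2\al S(0)}$. Normalise $f$ to be regular and non-zero at $\e=0$. By \cite[Lemma 3.1]{JMS} we get $f(e)=0$ in every family. This contradicts the density of $e$ in (II).

\section{Regular combinations of the fermionic basis}

Introduce the operators
$$
\sE=\sum_rb_r\gamma_r,\qquad\sF=\sum_rc_r\beta_r,\qquad\cQ=\beta(e)=\sum_re_r\beta_r .
$$
The first two generate $\mathfrak{sl}_2$, and $\cQ$ commutes with $\sF$. The operator $\cQ$ is an analogue of one which creates null-vectors in \cite{BBS}. For $Y\in\Lambda^l$ with $l\ge0$, set
\begin{equation}\label{reg}
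\reg Y=\begin{cases}\e^{-j}\,\sF^jY/j!&(l=2j),\\[2pt] \e^{-j-1}\,\sF^j\cQ Y/j!&(l=2j+1).\end{cases}
\end{equation}
In words, we turn $j$ of the $b$'s into $c$'s and at most one into an $e$, and divide by $\e$ for each replacement.

Let $\cB$ be the $\cR\otimes\cS$-module generated by these elements. It contains $\Lambda^0$, so it spans $\C(y)\otimes\cW$. Put $\cH^l=\Lambda^l\cap\ker\sE$. We have $\Lambda^l=\cH^l\oplus\sF\Lambda^{l+2}$ and $\reg(\sF Y)\in\e\cB$. Therefore $\cB/\e\cB$ is generated over $\cS$ by the elements $\reg Y$ with $Y\in\cH^l$.

For an antisymmetric matrix $A$, write $\check A=\sum_{r<s}A_{rs}\beta_s\beta_r$.

\begin{lem}\label{symbols}
Let $U\in\cB$, and regard the parameters in \eqref{kindI} and \eqref{kindII} as indeterminates. Under \eqref{kindI} the expression $\langle U\rangle$ is regular. Under \eqref{kindII} the expression $\e\langle U\rangle$ is regular. Denote their values at $\e=0$ by $P_U$ and $\tilde P_U$. Then
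\begin{equation}\label{PY}
P_{\reg Y}=\begin{cases}\bigl(e^{\widehat\om}\,(\check\om')^j\,Y\bigr)_0/j!&(l=2j),\\[2pt] \bigl(e^{\widehat\om}\,(\check\om')^j\beta(\varphi)\,Y\bigr)_0/j!&(l=2j+1).\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We have $[\gamma_r,\sF]=\beta_r$ and $[\beta_r,\sF]=0$. So $\widehat\om$ commutes with $\sF$ when $\om$ is symmetric, and $[\frac12\widehat A,\sF]=\check A$ when $A$ is antisymmetric. Also $(\sF\,\cdot\,)_0=0$. Hence, for any $D$ commuting with $\sF$,
\begin{equation}\label{commute}
\Bigl(D\,\frac{\widehat A_1}2\cdots\frac{\widehat A_i}2\,\frac{\sF^j}{j!}V\Bigr)_0=\begin{cases}0&(i<j),\\ (D\check A_1\cdots\check A_jV)_0&(i=j).\end{cases}
\end{equation}
This proves the assertions about \eqref{kindI}.

For \eqref{kindII} put $A=e\otimes u-u\otimes e$, so that $\check A=\beta(u)\beta(e)$. Since $\beta(e)^2=\gamma(e)^2=0$,
$$
\e\,e^{\widehat\Omega}=e^{\widehat\om}\,e^{\e\widehat{\om'}/2}\Bigl(\e+t\gamma(e)\beta(e)+\frac\e2\widehat A+\frac\e8\widehat A^2\Bigr).
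$$
Both $\gamma(e)\beta(e)$ and $\widehat A^2$, which is a multiple of $\gamma(e)\beta(e)\gamma(u)\beta(u)$, commute with $\sF$. For $V\in\cS\otimes\Lambda^{2j}$, formula \eqref{commute} gives
\begin{multline}\label{second}
\e\Bigl\langle\frac{\sF^j}{j!}V\Bigr\rangle=\e^j\Bigl(e^{\widehat\om}\Bigl(t\,\frac{(\check\om')^j}{j!}\gamma(e)+\frac{(\check\om')^{j-1}}{(j-1)!}\beta(u)\Bigr)\cQ V\Bigr)_0\\+O(\e^{j+1}).
\end{multline}
The term with $u$ is absent for $j=0$. This settles even $l$. For odd $l$ take $V=\cQ Y$. The term of order $\e^j$ then vanishes because $\cQ^2=0$.
\end{proof}

\begin{lem}\label{injective}
{\rm(i)} The map $Y\mapsto P_{\reg Y}$ is injective on $\bigoplus_{l\ge0}\cH^l$.

{\rm(ii)} If $U\in\cB$ and $P_U=\tilde P_U=0$, then $U\in\e\cB$.
\end{lem}

The proof is given in Appendix B.

\begin{prop}\label{lattice}
We have $\cR\otimes\cW=\cB$.
\end{prop}

\begin{proof}
Both sides are stable under $\taub^{\pm1}$. We may therefore assume that the operators considered are supported in $[1,m]$, and take $N$ and $L$ large.

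Let $X\in\cR\otimes\cW$. Let $k\ge0$ be the least integer with $U=\e^kX\in\cB$, and suppose that $k\ge1$. By \eqref{wick} and \eqref{inverse}, $\langle X\rangle$ is regular in families of kind (I), and $\e\langle X\rangle$ is regular in families of kind (II). So $P_U$ and $\tilde P_U$ vanish at all the limiting values of the parameters. By Proposition \ref{families} they vanish identically. Lemma \ref{injective} gives $\e^{k-1}X\in\cB$, a contradiction.

Conversely, let $X\in\cB$. Suppose that $X=\e^{-k}(X_0+O(\e))$ with $k\ge1$ and $0\ne X_0\in\cW$. By Lemma \ref{symbols}, the matrix element
$$
\langle\mu|X|\la\rangle=\langle\mu|\la\rangle\,\langle X\rangle
$$
is regular in families of both kinds. Hence $\langle\mu|X_0|\la\rangle=0$ at $\e=0$. Kind (II) gives this for generic $\la,\mu$ with any positive number of roots, and kind (I) gives it for no roots. This contradicts Lemma \ref{separation}.
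\end{proof}

Thus $\cW=\cB/\e\cB$, and the polynomial $P_\cO$ is defined for every $\cO\in\cW$.

\begin{cor}\label{coinv}
The map $\cO\mapsto P_\cO$ induces an isomorphism $\cW/\partial\cW\simeq\cP$.
\end{cor}

\begin{proof}
Since $e=\e\varphi$ in \eqref{kindI}, the map vanishes on $\partial\cW=\sum e_r\cW$. The quotient is spanned by the classes of $\reg Y$ with $Y\in\bigoplus\cH^l$. So the induced map is injective by Lemma \ref{injective}(i). For the monomial $Y=\prod_{r\in I}b_r\prod_{s\in J}c_s$, formula \eqref{PY} gives $\pm\Pf_{I,J}$ if $l$ is even, and $\pm\Pf_{I,J\cup\{*\}}$ if $l$ is odd. Hence the image is $\cP$.
\end{proof}

\section{Products of currents}

In this section $\e=0$. Proposition \ref{lattice} provides local operators
\begin{equation}\label{currents}
\jb_{rs}=\reg(b_rc_s),\qquad\jb_{r*}=\reg(b_r),\qquad\kb_{rs}=\reg(b_rb_s).
\end{equation}
Their polynomials are $\om_{rs}$, $\varphi_r$ and $\om'_{rs}$. Before taking the limit, $\kb_{rs}=\e^{-1}(b_rc_s-b_sc_r)$. Hence $\jb_{rs}=\jb_{sr}$ in $\cW$. Also $\jb_{0*}=\lim\e^{-1}(y^{\sigma^3_1}-1)=\sigma^3_1$.

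The following construction extends the current minors of \cite{F} to include $\kb$. The point-splitting argument goes back to Zamolodchikov \cite{Z}.

By a $k$-cochain we mean an antisymmetric formal power series in $x_1-1,\dots,x_k-1$ with coefficients in $\cW$. Define
\begin{align*}
(\mathrm d\ub)(x_0,\dots,x_k)&=\sum_i(-1)^ie(x_i)\,\ub(x_0,\dots,\widehat{x_i},\dots,x_k),\\
(\ub\cup\vb)(x_1,\dots,x_{k+l})&=\sum_{I,I'}\operatorname{sgn}(I,I')\;\ub(x_I)\cdot\Bigl(\prod_{i\in I}\theta(x_i)\Bigr)\vb(x_{I'}).
\end{align*}
Here $\ub$ has degree $k$, $\vb$ has degree $l$, and the last sum runs over the $(k,l)$-shuffles. The $\theta(x_i)$ are commuting automorphisms, and so
$$
e(x)(XX')=e(x)X\cdot\theta(x)X'+X\cdot e(x)X' .
$$
It follows that
\begin{equation}\label{leibniz}
\mathrm d(\ub\cup\vb)=\mathrm d\ub\cup\vb+(-1)^k\,\ub\cup\mathrm d\vb .
\end{equation}

The series
$$
\jb_s(x)=\sum_r\jb_{rs}(x-1)^r,\qquad\kb(x,x')=\sum_{r,s}\kb_{rs}(x-1)^r(x'-1)^s
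$$
are cocycles. Indeed, for $s\ne*$ the coefficients of $\mathrm d\jb_s$ are $\e\reg(b_rb_{r'}c_s)$, and those of $\mathrm d\kb$ are $\e\reg(b_rb_{r'}b_{r''})$. These vanish in $\cW$. Finally, $\mathrm d\jb_*=0$ because the $e_r$ commute.

Consider now $Z^\kappa$ at $\al=0$, for any of the Matsubara chains allowed in \cite{JMS}. It is stationary by \cite[Lemma 3.1]{JMS}. We call it \emph{non-degenerate} if
\begin{itemize}
\item $T(1)\ne0$ and the two eigenvectors have non-zero scalar product;
\item they continue holomorphically, as eigenvectors, to nearby values of $\kappa$ and $\tau_{\mathbf m}$.
\end{itemize}
When $T(1)\ne0$, this holds if the eigenvalue of the transfer matrix is simple for some $\z$. It also holds at $\e=0$ in the families of kind (I), whose Gaudin determinant is non-zero.

\begin{lem}\label{cup}
Let $Z$ be a stationary clustering functional, or a non-degenerate $Z^\kappa$ at $\al=0$. For cocycles $\ub,\vb$ of positive degree we have
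$$
Z\{\ub\cup\vb\}=Z\{\ub\}\wedge Z\{\vb\},
$$
where $\wedge$ is the shuffle product of antisymmetric series.
\end{lem}

\begin{proof}
Setting $x_0=1$ in $\mathrm d\vb=0$ gives $(\taub-1)\vb=\mathrm d\vb^\circ$, where $\vb^\circ=\vb(1,\cdot,\dots,\cdot)$. By \eqref{leibniz},
$$
\ub\cup(\taub-1)\vb=\pm\,\mathrm d(\ub\cup\vb^\circ),
$$
and $Z$ vanishes on the right hand side. The same applies to each cocycle $\taub^n\vb$. Hence $Z\{\ub\cup\taub^n\vb\}$ does not depend on $n$.

Each coefficient of $\ub\cup\taub^n\vb$ is a finite sum of terms $X\taub^n(X')$, with $X,X'$ independent of $n$. In the clustering case we average over $n$ and use $Z\circ\theta(x)=Z$. This gives the assertion.

For $Z^\kappa$, suppose first that the transfer matrix at $\z=1$ has simple spectrum. Then, for large $n$,
$$
Z^\kappa\{X\taub^n(X')\}=Z^\kappa\{X\}Z^\kappa\{X'\}+\sum_iC_iz_i^n,\qquad z_i\ne1 .
$$
A sum $\sum C_iz_i^n$ of this form which is eventually constant is eventually zero. The assertion follows in this case.

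The spectrum is simple for generic $\kappa$ and $\tau_{\mathbf m}$. Indeed, as $q^\kappa\to\infty$ the rescaled transfer matrix becomes triangular, with generically distinct diagonal entries. The general non-degenerate case follows by continuity.
\end{proof}

Let $I=\{r_1<r_2<\cdots\}$ and $J=\{s_1,\dots,s_k\}$ be as in \eqref{form}. Define $D_{I,J}\in\cW$ as the coefficient of $\prod_i(x_i-1)^{r_i}$ in
$$
\frac1{j!}\;\jb_{s_1}\cup\dots\cup\jb_{s_k}\cup\underbrace{\kb\cup\dots\cup\kb}_{j}\,.
$$
For every $Z$ as in Lemma \ref{cup}, induction on the number of factors gives
\begin{equation}\label{ZD}
Z\{D_{I,J}\}=\Pf_{I,J}(\om,\om',\varphi),
\end{equation}
where
\begin{equation}\label{args}
\om_{rs}=Z\{\jb_{rs}\},\qquad\om'_{rs}=Z\{\kb_{rs}\},\qquad\varphi_r=Z\{\jb_{r*}\}.
\end{equation}

\section{Main theorem}

\begin{thm}\label{main}
Suppose that $q$ is not a root of unity.

{\rm(i)} A combination of the fermionic basis is regular at $\al=0$ if and only if it lies in the $\cR\otimes\cS$-module generated by the elements \eqref{reg}.

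{\rm(ii)} The map $\cO\mapsto P_\cO$ is an isomorphism from $\cW/\partial\cW$ onto the span $\cP$ of the Pfaffians. It sends $D_{I,J}$ to $\Pf_{I,J}$. In particular, modulo $\partial\cW$ every $\cO\in\cW$ is a finite linear combination of the $D_{I,J}$.

{\rm(iii)} Let $Z$ be any stationary clustering functional, or a non-degenerate $Z^\kappa$ at $\al=0$. With the arguments \eqref{args},
$$
Z\{\cO\}=P_\cO(\om,\om',\varphi)\qquad\text{for all }\cO\in\cW .
$$
No other polynomial has this property for all such $Z$.
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{lattice}, and the isomorphism in (ii) is Corollary \ref{coinv}.

Take a family of kind (I), with $N$ and $L$ large enough for a given $\cO$. By \eqref{wick} and Lemma \ref{symbols}, at $\e=0$ we have
$$
Z^\kappa\{\cO\}=P_\cO(\om,\om',\varphi),
$$
where the arguments are the parameters of the family. Applied to the operators \eqref{currents}, this identifies those parameters with \eqref{args}. Applied to $D_{I,J}$ and compared with \eqref{ZD}, it shows that $P_{D_{I,J}}$ and $\Pf_{I,J}$ agree at these parameters. By Proposition \ref{families} they are equal as polynomials. This completes (ii). The same density proves the uniqueness in (iii).

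Finally, write $P_\cO=\sum C_{I,J}\Pf_{I,J}$. By (ii),
$$
\cO-\sum C_{I,J}D_{I,J}\in\partial\cW .
$$
Applying $Z$ and using \eqref{ZD} gives (iii).
\end{proof}

Let $S$ now denote the total spin of the chain.

\begin{cor}
Formula \eqref{mainformula} holds in the infinite-volume Gibbs state with weight
$$
\exp\Bigl(hS-\sum_{r=1}^k\beta_rI_r\Bigr),
$$
for any $k$ and any coefficients which make the exponent self-adjoint. In particular, for real $\Delta$ it holds at every temperature and in every magnetic field.
\end{cor}

\begin{proof}
A one-dimensional self-adjoint interaction of finite range has a unique equilibrium state, and this state is clustering \cite{A1,A2}. It is the limit of the Gibbs states of periodic chains. These commute with the shift and with every $I_r$, so the limit is stationary.
\end{proof}

By \eqref{inverse} with all $\tau_{\mathbf m}=1$, the theorem also covers the non-degenerate eigenstates of a finite twisted periodic chain of even length.

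The last consequence concerns the spin reversal $\mathbb J$. It gives the independence of $\varphi$ which underlies the claim of \cite{GKW} recalled in the Introduction.

\begin{cor}
We have $P_{\mathbb J\cO}(\om,\om',\varphi)=P_\cO(\om,\om',-\varphi)$. If $\mathbb J\cO=\cO$, then $P_\cO$ does not depend on $\varphi$. In that case, under \eqref{kindI}, one may put $\rho=1$ in \eqref{detform} before taking the limit $\al\to0$, in any magnetic field.
\end{cor}

\begin{proof}
Reverse all spins in a family of kind (I). By \cite[Sections 4 and 7]{JMS}, this changes $(\kappa,\al)$ to $(-\kappa,-\al)$, preserves $\rho$ and transposes $\Omega$. The new data satisfy \eqref{kindI} with $\e$ replaced by $-\e$ and $\varphi$ by $-\varphi$. The first assertion follows by density. The others follow because $P_\cO$ has degree at most one in $\varphi$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{density}}

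Let $\mathcal C$ be the Zariski closure of the set of pairs $(\mathsf S,\mathsf A)$. It contains $0$, which corresponds to $M=0$. We show that $\mathcal C$ is stable under translation by
\begin{equation}\label{cone}
t\,\bigl(u\otimes u,\ \dot u\otimes u-u\otimes\dot u\bigr),\qquad t\in\C,\quad u,\dot u\in\C^N .
\end{equation}
These elements span the whole space, so this proves the lemma. It suffices to start from generic $\la,w$, and to reach a dense set of $(t,u,\dot u)$.

\medskip\noindent{\bf Step 1.}
The functions $\tilde\phi_i(\nu;1)$ in \eqref{border} are linearly independent. Indeed, $\tilde\phi_i-\phi_i$ is a combination of the functions $K_1(\la_j/\nu)$. These have distinct poles, none of which is a pole of the $\phi_i$. A relation among the $\tilde\phi_i$ would therefore be a relation among the $\phi_i$.

\medskip\noindent{\bf Step 2.}
We add a string of roots $\nu_k=p^k\nu e^{k\delta}$, $k=1,\dots,m$, with $\nu$ generic, and let $\delta\to0$. Since $q$ is not a root of unity, the only singular entries of $\tilde K_y$ are
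$$
(\tilde K_y)_{k,k+1}=-y/\delta+O(1),\qquad(\tilde K_y)_{k+1,k}=-y^{-1}/\delta+O(1).
$$
Take any $z\in(\C^\times)^m$, put $z_0=z_{m+1}=0$, and choose
$$
w'_k=-\frac{z_{k-1}+z_{k+1}}{\delta z_k}+\begin{cases}\sigma&(k=1),\\0&(k>1).\end{cases}
$$
With $\mathsf Y=\operatorname{diag}(y^k)$ we get
$$
\mathsf Y(w'-\tilde K_y)\mathsf Y^{-1}=\delta^{-1}\mathsf T+\mathsf B(y)+O(\delta).
$$
The matrix $\mathsf T$ is symmetric, tridiagonal and independent of $y$, and its kernel is $\C z$. Moreover $\mathsf B(y)^t=\mathsf B(1/y)$. Hence $z^t\mathsf B(y)z$ is even in $\e$. By the choice of $\sigma$, its value at $\e=0$ can be made equal to $1/t$ for any $t\neq0$.

As a bilinear form, $\mathsf T$ is non-degenerate on a complement of $z$. So the inverse of the above matrix tends to $zz^t/(z^t\mathsf B(y)z)$, uniformly near $y=1$. Therefore the increment \eqref{border} tends to
$$
\frac{U_y\otimes U_{1/y}}{z^t\mathsf B(y)z},\qquad(U_y)_i=\sum_kz_k\,y^{-k}\tilde\phi_i(p^k\nu;y).
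$$
Write $U_y=u+\e\dot u+O(\e^2)$. The limiting increment of $(\mathsf S,\mathsf A)$ is then \eqref{cone}.

\medskip\noindent{\bf Step 3.}
It remains to see that the linear map $z\mapsto(u,\dot u)$ is onto for large $m$. This means that the $2N$ sequences
$$
\tilde\phi_i(p^k\nu;1),\qquad\partial_y\tilde\phi_i(p^k\nu;1)-k\,\tilde\phi_i(p^k\nu;1)\qquad(k\ge1)
$$
are linearly independent.

A relation among them has the form $f_0(p^k)+kf_1(p^k)=0$, with rational functions $f_0,f_1$. Clearing denominators gives a finite sum
$$
\sum_i(A_i+kB_i)\,p^{ik}=0\qquad\text{for all }k\ge1 .
$$
The numbers $p^i$ are distinct, so $f_0=f_1=0$. By Step 1, $f_1=0$ forces the coefficients of the second group of sequences to vanish. Then $f_0=0$ does the same for the first group. \qed

\section{Proof of Lemma \ref{injective}}

\noindent{\bf Step 1.}
We claim that $Y\in\cH^l$ is zero if
\begin{equation}\label{test}
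\bigl(e^{\widehat\om}\,\beta_{r_1}\cdots\beta_{r_l}Y\bigr)_0=0
\end{equation}
for all symmetric $\om$ and all $r_1,\dots,r_l$.

Separating the degrees in $\om$, we may fix the number $k$ of $c$'s in $Y$. Restrict to indices smaller than $N$, with $N$ large. By skew duality for $GL_N\times GL_2$ \cite{Howe}, these elements of $\cH^l$ form an irreducible $GL_N$-module. The solutions of \eqref{test} form a submodule. It does not contain
$$
b_0c_0\cdots b_{k-1}c_{k-1}\,b_k\cdots b_{k+l-1},
$$
so it is zero.

The elements $(\check\om')^j$ span the products of $2j$ of the $\beta_r$, and the elements $(\check\om')^j\beta(\varphi)$ span the products of $2j+1$ of them. In \eqref{PY}, different $l$ give different degrees in $(\om',\varphi)$. This proves (i).

\medskip\noindent{\bf Step 2.}
Equip $\C[e]\otimes\Lambda$ with the Hermitian product for which $\partial/\partial e_r$, $\beta_r$, $\gamma_r$ are adjoint to multiplication by $e_r$, $b_r$, $c_r$. Give degree $r+1$ to each generator of index $r$. The graded components are finite-dimensional, and all operators below preserve them.

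Let $\cQ'=\gamma(e)$, and let $N_e,N_b,N_c$ count the three kinds of generators. Then $\sE=\sF^\dagger$, and
\begin{gather*}
[\sE,\cQ]=-\cQ',\qquad[\cQ',\sF]=\cQ,\qquad[\sE,\cQ']=[\sE,\cQ^\dagger]=0,\\
[\cQ,\cQ^\dagger]_+=N_e+N_b,\qquad[\cQ',\cQ'^\dagger]_+=N_e+N_c,\qquad[\cQ',\cQ^\dagger]_+=\sE .
\end{gather*}
For $l\ge1$ and $V\in\C[e]\otimes\cH^l$, put
$$
\delta V=\cQ V+\frac1{l+1}\,\sF\cQ'V .
$$
This element lies in $\C[e]\otimes\cH^{l-1}$. If $l=2j+1$, then $\e^{-j-1}\sF^j\delta V\in\cB$.

Let $U$ be as in (ii). After multiplying it by a power of $1+e_0$, we can write
$$
U\equiv\sum_j\frac{\sF^j}{j!}\bigl(\e^{-j}V_j+\e^{-j-1}W_j\bigr)\pmod{\e\cB},
$$
with $V_j,W_j\in\C[e]\otimes\cH^{2j}$ and $W_j$ in the image of $\delta$. Adding an element of this image to $V_j$ changes the sum by an element of $\e\cB$. So we may take $V_j$ orthogonal to the image. Since $\cQ^\dagger$ commutes with $\sE$, this means that
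\begin{equation}\label{harmonic}
\cQ^\dagger V_j=0 .
\end{equation}

\medskip\noindent{\bf Step 3.}
Put $t=u=0$ in $\tilde P_U=0$. By \eqref{second} the $V_j$ do not contribute, and \eqref{commute} leaves
$$
\sum_j\frac1{j!}\bigl(e^{\widehat\om}(\check\om')^jW_j\bigr)_0=0 .
$$
Step 1, applied for each value of $e$, shows that all $W_j$ vanish.

Now $\tilde P_U$ is the sum of the leading terms in \eqref{second} for $V=V_j$. In the part linear in $u$ we may replace $\cQ V_j$ by $\delta V_j$, because the difference lies in the image of $\sF$. The part linear in $t$, at $\om'=0$, involves only $\cQ'\cQ V_0$, which lies in $\C[e]\otimes\cH^0$. By Step 1 again,
\begin{equation}\label{closed}
\delta V_j=0\quad(j\ge1),\qquad\cQ'\cQ V_0=0 .
\end{equation}
The conditions \eqref{harmonic} and \eqref{closed} are homogeneous. We may therefore treat $N_e,N_b,N_c$ as numbers on each $V_j$.

\medskip\noindent{\bf Step 4.}
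Let $V=V_j$ with $l=2j\ge2$. The vector $\cQ'V$ is a highest vector of weight $l+1$, so $\|\sF\cQ'V\|^2=(l+1)\|\cQ'V\|^2$. From \eqref{harmonic} and $\delta V=0$ we get
$$
(N_e+N_b)\|V\|^2=\|\cQ V\|^2=\frac{\|\cQ'V\|^2}{l+1}\le\frac{N_e+N_c}{l+1}\,\|V\|^2 .
$$
As $N_b=N_c+l$, this forces $V=0$.

For $V_0$ we have $\cQ\cQ'V_0=0$ and $\cQ^\dagger\cQ'V_0=\sE V_0=0$. Thus $N_e+N_b$ annihilates $\cQ'V_0$. This element has positive degree in $e$, so it is zero. Since $\sF V_0=0$, we also have $\cQ V_0=[\cQ',\sF]V_0=0$. Together with \eqref{harmonic}, this gives $(N_e+N_b)V_0=0$. So $V_0$ is a constant.

This constant equals $P_U$, which is zero by assumption. Hence $U\in\e\cB$. \qed

\begin{thebibliography}{99}

\bibitem{A1} H.~Araki, Gibbs states of a one dimensional quantum lattice, \emph{Commun. Math. Phys.} \textbf{14} (1969), 120--157.

\bibitem{A2} H.~Araki, On uniqueness of KMS states of one-dimensional quantum lattice systems, \emph{Commun. Math. Phys.} \textbf{44} (1975), 1--7.

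\bibitem{BBS} O.~Babelon, D.~Bernard and F.~Smirnov, Null-vectors in integrable field theory, \emph{Commun. Math. Phys.} \textbf{186} (1997), 601--648.

\bibitem{BG} H.~Boos and F.~G\"ohmann, On the physical part of the factorized correlation functions of the XXZ chain, arXiv:0903.5043.

\bibitem{BGKS} H.~Boos, F.~G\"ohmann, A.~Kl\"umper and J.~Suzuki, Factorization of the finite temperature correlation functions of the XXZ chain in a magnetic field, arXiv:0705.2716.

\bibitem{BJMS} H.~Boos, M.~Jimbo, T.~Miwa and F.~Smirnov, Completeness of a fermionic basis in the homogeneous XXZ model, \emph{J. Math. Phys.} \textbf{50} (2009), 095206; arXiv:0903.0115.

\bibitem{HGSII} H.~Boos, M.~Jimbo, T.~Miwa, F.~Smirnov and Y.~Takeyama, Hidden Grassmann structure in the XXZ model II: Creation operators, \emph{Commun. Math. Phys.} \textbf{286} (2009), 875--932; arXiv:0801.1176.

\bibitem{CP} V.~Chari and A.~Pressley, Quantum affine algebras, \emph{Commun. Math. Phys.} \textbf{142} (1991), 261--283.

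\bibitem{DS} Ph.~Di Francesco and F.~Smirnov, OPE for XXX, arXiv:1711.04123.

\bibitem{F} K.~Fukai, Calculating correlation functions in integrable spin chains from local conserved charges and currents, arXiv:2611.20181.

\bibitem{GGKS} F.~G\"ohmann, S.~Goomanee, K.~K.~Kozlowski and J.~Suzuki, Thermodynamics of the spin-$1/2$ Heisenberg--Ising chain at high temperatures: a rigorous approach, arXiv:1811.12020.

\bibitem{GKW} F.~G\"ohmann, R.~Kleinem\"uhl and A.~Wei{\ss}e, Fourth-neighbour two-point functions of the XXZ chain and the Fermionic basis approach, arXiv:2104.10071.

\bibitem{Howe} R.~Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, \emph{Israel Math. Conf. Proc.} \textbf{8} (1995), 1--182.

\bibitem{JMS} M.~Jimbo, T.~Miwa and F.~Smirnov, Hidden Grassmann structure in the XXZ model III: Introducing Matsubara direction, \emph{J. Phys. A} \textbf{42} (2009), 304018; arXiv:0811.0439.

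\bibitem{JMS2} M.~Jimbo, T.~Miwa and F.~Smirnov, Fermions acting on quasi-local operators in the XXZ model, in \emph{Symmetries, Integrable Systems and Representations}, Springer, 2013.

\bibitem{KMT} N.~Kitanine, J.~M.~Maillet and V.~Terras, Form factors of the XXZ Heisenberg spin-$1/2$ finite chain, \emph{Nucl. Phys. B} \textbf{554} (1999), 647--678.

\bibitem{K} V.~E.~Korepin, Calculation of norms of Bethe wave functions, \emph{Commun. Math. Phys.} \textbf{86} (1982), 391--418.

\bibitem{P} B.~Pozsgay, Excited state correlations of the finite Heisenberg chain, arXiv:1605.09347.

\bibitem{Sl} N.~A.~Slavnov, Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz, \emph{Theor. Math. Phys.} \textbf{79} (1989), 502--509.

\bibitem{Z} A.~B.~Zamolodchikov, Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory, arXiv:hep-th/0401146.

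\end{thebibliography}

\end{document}
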